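\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\opt}{\mathsf{opt}}

\title{Online Scheduling via Ascending Prices:\\ Tight Bounds for Weighted Flow Time under Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online scheduling for total weighted flow time when the processing rates must lie in a polytope. Chen, Im and Petety gave a $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm for all polytopes that satisfy a linear substitutes condition. Later work has weakened the condition, but the competitive ratio at this speed has stayed at $O(1/\eps^2)$.

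We give a deterministic $(1+\eps)$-speed $(1+2/\eps)$-competitive algorithm under the substitutes condition. The ratio is optimal up to a constant factor, since even randomized algorithms have ratio $\Omega(1/\eps)$ for unweighted jobs on a matroid of rank two. The result applies to matroids and polymatroids, generalized flows, and speed-up curves on partitioned resources, and it extends to a model that includes unrelated machines. Our algorithm works with the integral objective directly. It keeps a tentative schedule, together with a price and a due date for each job, and it never lowers a price or moves a due date earlier.
\end{abstract}

\section{Introduction}

In the polytope scheduling problem (PSP) of Im, Kulkarni and Munagala \cite{IKM18}, jobs arrive over time, and at each moment the scheduler picks a vector of processing rates from a downward-closed convex set. Many preemptive scheduling environments have this form. We consider total weighted flow time, the weighted sum of the times that the jobs spend in the system.

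No online algorithm is $O(1)$-competitive for this objective, even on one machine \cite{BC09}. It is therefore standard to give the algorithm speed $1+\eps$ and to compare it with a unit-speed optimum \cite{KP00}. An algorithm is \emph{scalable} if its competitive ratio is then bounded by a function of $\eps$. This function tells us how fast the delay grows as the spare capacity shrinks.

Chen, Im and Petety \cite{CIP25} obtained a scalable algorithm whenever the polytope satisfies a \emph{linear substitutes} condition. Their ratio is $O(1/\eps^2)$. One factor $1/\eps$ comes from analyzing gradient descent for fractional flow time, and the other from converting fractional flow time into integral flow time. J\"ager, Lindermayr and Zondervan recently gave nonclairvoyant algorithms for a larger class of polytopes, with ratio $O(1/\eps^2)$ at speed $1+\eps$ \cite{JLZ26b} and ratio $O(1/\eps)$ at speed $2+\eps$ \cite{JLZ26a}. On unrelated machines, Anand, Garg and Kumar \cite{AGK12} achieve $O(1/\eps)$ at speed $1+\eps$, but they do so by assigning each job to a machine, which has no meaning in a general polytope. To our knowledge, this bound was open even for matroids. We prove it for every polytope that satisfies the substitutes condition.

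\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:informal} summarizes the results, and Section~\ref{sec:overview} explains the ideas. Definitions are in Section~\ref{sec:prelim}. Section~\ref{sec:formal} presents the algorithm and the theorems, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:apps} applies them. Appendix~\ref{sec:time} deals with running time.

\subsection{Informal Description of Our Results and Contributions}\label{sec:informal}

\begin{enumerate}
\item \textbf{Ratio $1+2/\eps$ under Substitutes.} Under the hypothesis of the main theorem of \cite{CIP25} (Theorem~3.3 there), we give a $(1+\eps)$-speed $(1+2/\eps)$-competitive algorithm for total weighted flow time, for every $\eps>0$ (Theorem~\ref{thm:main}).

\item \textbf{One Algorithm for Substitutes and Unrelated Machines.} Unrelated machines are not covered by the substitutes theorem of \cite{CIP25} and are treated separately there. Our guarantee continues to hold when each job has several modes and can use one of them at a time. This model contains both settings (Theorem~\ref{thm:modes}).

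\item \textbf{A Matching Lower Bound.} Every online algorithm with speed $1+\eps$ has ratio $\Omega(1/\eps)$ on a rank-two matroid with unit weights (Theorem~\ref{thm:lower}). Hence the optimal ratio under substitutes is $\Theta(1/\eps)$ as $\eps\to0$.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & Previous ratio & This paper\\
\hline\hline
Matroid scheduling & $O(1/\eps^2)$ \cite{CIP25,JLZ26b} & $1+2/\eps$\\ \hline
Polymatroid scheduling & $O(1/\eps^2)$ \cite{JLZ26b} & $1+2/\eps$\\ \hline
Generalized flow scheduling & $O(1/\eps^2)$ \cite{CIP25,JLZ26b} & $1+2/\eps$\\ \hline
Speed-up curves on partitioned resources & $O(1/\eps^2)$ \cite{CIP25} & $1+2/\eps$\\ \hline
Unrelated machines & $O(1/\eps)$ \cite{AGK12} & $1+2/\eps$\\ \hline
\end{tabular}
\caption{Competitive ratios for total weighted flow time at speed $1+\eps$.}
\end{table}

\subsection{Overview of Our Approach}\label{sec:overview}

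Give each job a price per unit of work. The \emph{value} of a set of jobs is the largest revenue that a feasible rate vector can collect from it per unit of time. On a single machine, this is the highest price in the set. We keep the prices high enough that the value of every set of unfinished jobs is at least its weight. A job keeps its full weight until it is finished, so the value of the unfinished jobs, integrated over time, bounds the \emph{integral} objective. Call this integral $\Psi$.

When a job $i$ arrives, the tentative schedule says which jobs will be present at each future time $t$. We \emph{quote} to $i$ the price $\theta_i(t)$ at which it would add exactly its weight $w_i$ to their value. At speed $s$, the job picks the time $\tau$ that minimizes
\[
 w_i(\tau-r_i)+p_i\,\theta_i(\tau)/s ,
\]
where $r_i$ is its arrival time and $p_i$ is its size. If inserting the job increases $\Psi$ by at most this amount, and if later events do not make the quotes too high, then dual fitting gives the ratio $1+2/\eps$. Two steps achieve this.

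\paragraph{Paying for the wait.}
Job $i$ waits until $\tau$ because it expects certain jobs to be gone by then. A later arrival may delay those jobs and hence delay $i$, so their prices must now account for $w_i$. On a single machine, we could add $w_i$ to each of them. In a general polytope, we raise them one at a time, in \emph{decreasing order of due date}, each by the least amount needed. In this order, the value at every time before $\tau$ grows by at most $w_i$ (Lemma~\ref{lem:raise}).

\paragraph{Keeping the quotes valid.}
It is tempting to maximize revenue at the new prices. However, a tiny price increase could move a job from a slow machine to a fast one. That job would leave long before its due date, and earlier quotes that counted on its presence would be too high. We therefore never let a job run faster than planned before its due date. It can only lose work to other jobs, and it makes up the loss afterwards. The resulting schedule need not maximize revenue. Nevertheless, under substitutes, the whole chain of displacements caused by $i$ increases $\Psi$ by at most $p_i\theta_i(\tau)/s$ (Lemmas~\ref{lem:exchange} and~\ref{lem:repair}).

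\subsection{Comparison with the Previous Work}\label{sec:comparison}

The substitutes hypothesis, and the idea of a market over the future time slots, come from \cite{CIP25}. That paper also proves an $O(1/\eps)$ bound if the \emph{integral} residual optimum is supermodular. It does not derive this property from substitutes, and we do not use it.

The closest work is that of J\"ager, Lindermayr and Zondervan. They use the value of a set of jobs at given prices to study completion time \cite{JLZ26a}. In \cite{JLZ26b} they maintain \emph{covering} prices, price a new job so that it adds its own weight to the value, and use the fact that a union of tight sets is tight. We use all of these ideas. Their prices only fall, and they limit the rate at which each job pays, which costs a second factor $1/\eps$. Our prices only rise, and payments are not limited. The new ingredients are the ordered raising step, the schedule whose due dates never move earlier, and the exchange argument that bounds the cost of maintaining it. Our final comparison with the optimum is a dual-fitting argument in the style of \cite{AGK12,JLZ26b}.

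Our result does not subsume \cite{JLZ26b}. That algorithm does not need the job sizes, and it works for all \emph{support-submodular} polytopes, where the value is only required to be a submodular set function for each fixed price vector. Some hypothesis is unavoidable, since general polytopes with $D$ constraints need speed $\Omega(\sqrt{\log D})$ for a constant ratio \cite{JLZ26b}.

\subsection{Future Work}

\begin{itemize}
\item Is $O(1/\eps)$ achievable on every support-submodular polytope? We could neither prove nor refute this. Our proof compares price vectors that give different positive prices to the same job, which support submodularity does not address.
\item What is the leading constant? As $\eps\to0$, our bounds place the optimal ratio between $(1/16-o(1))/\eps$ and $(2+o(1))/\eps$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Common Notation}

The component-wise maximum and minimum of two vectors are $u\vee v$ and $u\wedge v$, and $u^+=u\vee0$. The $j$th unit vector is $\one_j$. For a set $S$, the vector $u_S$ agrees with $u$ on $S$ and is zero elsewhere. We write $w(S)=\sum_{j\in S}w_j$ and $S+i=S\cup\{i\}$.

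\subsection{Problem Definition}

There is a finite set $J$ of jobs and a compact, convex, downward-closed set $\cP\subseteq\R_+^J$, which need not be a polytope. We assume $\rho_j:=\max_{z\in\cP}z_j>0$ for all $j$. Job $j$ has an arrival time $r_j\ge0$, a size $p_j>0$ and a weight $w_j>0$.

A schedule with speed $s$ is a measurable function $z(t)\in s\cP$ such that each job $j$ is processed only from time $r_j$ on and receives $p_j$ units in total. The completion time $C_j$ is the first time at which $j$ has received $p_j$ units. The cost is $\sum_jw_j(C_j-r_j)$, which equals the integral over time of the weight of the jobs that have arrived and are unfinished.

An online algorithm learns $p_j$ and $w_j$ at time $r_j$. It needs to know $\cP$ only on the coordinates of jobs that have arrived. It is $s$-speed $\kappa$-competitive if its cost at speed $s$ is at most $\kappa$ times the cost of every schedule with speed $1$.

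\subsection{Linear Substitutes and the Support Function}

A valuation $v$ on divisible goods is a \emph{linear substitute} (LS) if, whenever the price of one good rises, each utility-maximizing bundle can be replaced by one that maximizes utility at the new prices and contains at least as much of every other good. The hypothesis of \cite[Theorem~3.3]{CIP25} is the following.

\begin{definition}\label{def:subst}
The set $\cP$ satisfies the \emph{substitutes condition} if the valuation $v_c(x)=\max\{c\cdot z: z\in\cP,\ z\le x\}$ is LS for every $c\in\R^J_+$.
\end{definition}

We use this condition only through the support function
\[
 h(c):=\max_{z\in\cP}c\cdot z\qquad(c\in\R_+^J).
\]
This function is convex, continuous and nondecreasing, and $h(c)\ge c_j\rho_j$ for all $j$. We call it \emph{submodular} if $h(u\vee v)+h(u\wedge v)\le h(u)+h(v)$ for all $u,v\ge0$. The next implication is also noted in \cite{JLZ26a}.

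\begin{lemma}\label{lem:ls}
If $\cP$ satisfies the substitutes condition, then $h$ is submodular.
\end{lemma}
\begin{proof}
Milgrom and Strulovici \cite{MS09} show that the dual profit $\pi(q)=\max_x\{v(x)-q\cdot x\}$ of a concave LS valuation $v$ is submodular in the prices $q$. For $v=v_c$ and $0\le q\le c$, we have $\pi(q)=h(c-q)$. The map $q\mapsto c-q$ interchanges $\vee$ and $\wedge$, so $h$ is submodular on the box $[0,c]$. Since $c$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Diminishing Returns]\label{lem:dr}
Suppose $h$ is submodular. If $0\le u\le u'$ and $v\ge0$, then
\[
 h(u'\vee v)-h(u')\le h(u\vee v)-h(u).
\]
\end{lemma}
\begin{proof}
Apply submodularity to $u'$ and $u\vee v$. Their maximum is $u'\vee v$, and their minimum is at least $u$.
\end{proof}

\begin{definition}[cf.\ \cite{JLZ26b}]
A price vector $c$ \emph{covers} a set $A$ of jobs if $h(c_T)\ge w(T)$ for every $T\subseteq A$. A set $T$ is \emph{tight} for $c$ if $h(c_T)=w(T)$.
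\end{definition}

If $h$ is submodular, then $T\mapsto h(c_T)-w(T)$ is a submodular set function. If moreover $c$ covers $A$, this function is nonnegative on the subsets of $A$. In that case, a union of tight subsets of $A$ is tight.

\section{Formal Description of Our Results}\label{sec:formal}

\subsection{The Ascending Price Algorithm}\label{sec:alg}

Fix a speed $s>1$. For every job $j$ that has arrived, the algorithm keeps a price $c_j$ and a due date $D_j$. All other jobs have price $0$. It also keeps a \emph{plan} $z(\cdot)$, which it follows until the next arrival. Let
\[
 S(t):=\{j \text{ that has arrived}: r_j\le t<D_j\}.
\]
At the current time $r$, the following invariants hold.
\begin{itemize}
\item[(I1)] The plan is a schedule with speed $s$ and finitely many constant pieces. It gives each job $j$ that has arrived exactly $p_j$ units, all within $[r_j,D_j)$.
\item[(I2)] The vector $c$ covers $S(r)$.
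\end{itemize}
Between arrivals, $S(r)$ only shrinks, so both invariants persist.

Suppose job $i$ arrives at time $r=r_i$. Simultaneous arrivals are handled one after another. Below, $c$, $D$, $z$ and $S$ refer to the state before the arrival, and primes mark the new state.

\paragraph{Step 1: Quote.}
For $t\ge r$, define $\theta_i(t)>0$ by
\begin{equation}\label{eq:quote}
 h\big(c_{S(t)}+\theta_i(t)\one_i\big)=h\big(c_{S(t)}\big)+w_i .
\end{equation}
The solution exists and is unique, since the left side is continuous, convex, nondecreasing and unbounded in $\theta_i(t)$. Choose $\tau$ attaining
\begin{equation}\label{eq:alpha}
 \alpha_i:=\min_{t\ge r}\Big\{w_i(t-r)+\frac{p_i\,\theta_i(t)}{s}\Big\}.
\end{equation}
The minimum is attained at $r$ or at a due date, because $\theta_i$ is a right-continuous step function that changes only at due dates.

\paragraph{Step 2: Raise.}
Set $c'_i=\theta_i(\tau)$. Let $j_1,\dots,j_k$ be the jobs of $S(r)\setminus S(\tau)$, ordered so that $D_{j_1}\ge\dots\ge D_{j_k}$. For $\ell=1,\dots,k$, set $c'_{j_\ell}$ to the smallest number, at least $c_{j_\ell}$, for which $c'$ covers
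\[
 A_\ell:=S(\tau)\cup\{i,j_1,\dots,j_\ell\}.
\]
All other prices stay the same.

\paragraph{Step 3: Repair.}
Keep the plan before time $\tau$, and give $i$ the provisional due date $D_i=\tau$. Build $z'(t)$ for $t\ge\tau$ by moving forward in time. Call a job $j$ \emph{overdue} at time $t$ if $D_j\le t$ and $z'$ has given it less than $p_j$ units so far. Let $V(t)$ be the set of overdue jobs, and let $z'(t)$ be an optimal solution of
\begin{equation}\label{eq:lp}
 \max\big\{c'\cdot y:\ y\in s\cP,\quad y_j\le z_j(t)\ \ \forall j\in S(t),\quad y_j=0\ \ \forall j\notin S(t)\cup V(t)\big\}.
\end{equation}
We keep the same solution until $z(t)$, $S(t)$ or $V(t)$ changes. Finally, let $D'_j$ be the maximum of $D_j$ and the completion time of $j$ in $z'$.

\begin{theorem}[Ascending Prices Work for Substitutes]\label{thm:main}
Suppose the support function of $\cP$ is submodular, which holds under the substitutes condition. For every $s>1$, the ascending price algorithm is $s$-speed $\frac{s+1}{s-1}$-competitive for total weighted flow time. In particular, it is $(1+\eps)$-speed $(1+2/\eps)$-competitive for every $\eps>0$.
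\end{theorem}

\subsection{Jobs with Several Modes}

Let each job $j$ have a finite nonempty set $M_j$ of \emph{modes}, revealed at its arrival. The sets $M_j$ are disjoint, with union $M$. Let $\hat\cP\subseteq\R_+^M$ be compact, convex and downward-closed, and assume that every mode admits a positive rate. Call $y\in\hat\cP$ \emph{pure} if it has at most one nonzero coordinate in each $M_j$, and let $\mathcal Y$ be the convex hull of the pure vectors. A schedule with speed $s$ chooses $y(t)\in s\mathcal Y$ and processes job $j$ at rate $\sum_{e\in M_j}y_e(t)$. Thus a job can change its mode over time, but it cannot use two modes simultaneously.

\begin{theorem}[Ascending Prices Work with Modes]\label{thm:modes}
Suppose the support function of $\hat\cP$ is submodular. For every $s>1$, there is a deterministic $s$-speed $\frac{s+1}{s-1}$-competitive algorithm for total weighted flow time. It fixes the mode of each job on arrival.
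\end{theorem}

\subsection{Optimality of the Ratio}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $0<\eps<1/2$. Every online algorithm with speed $1+\eps$ has competitive ratio at least $(1-2\eps)^2/(16\eps)$ for matroid scheduling. This holds for randomized algorithms against an oblivious adversary, with unit weights and a transversal matroid of rank two.
\end{theorem}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We record the prices in a function $b(t)\in\R_+^J$, which is initially zero. After an arrival at time $r$, we set $b(t)=c_{S(t)}$ for all $t\ge r$, using the updated prices and due dates. The values at times $t<r$ are left unchanged. The potential is
\[
 \Psi:=\int_0^\infty h(b(t))\dd t .
\]
We first show that the arrival of job $i$ preserves the invariants and increases $\Psi$ by at most $\alpha_i$. We treat the times before and after $\tau$ separately, using the notation of Section~\ref{sec:alg}.

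\begin{lemma}\label{lem:raise}
Step~2 is well defined, and $c'$ covers $S(r)+i$. For every $t\in[r,\tau)$,
\[
 h\big(c'_{S(t)+i}\big)\le h\big(c_{S(t)}\big)+w_i .
\]
\end{lemma}
\begin{proof}
Let $v=\theta_i(\tau)\one_i$. For $T\subseteq S(\tau)$, Lemma~\ref{lem:dr} and \eqref{eq:quote} give
\[
 h(c_T\vee v)-h(c_T)\ge h(c_{S(\tau)}\vee v)-h(c_{S(\tau)})=w_i .
\]
Together with (I2), this shows that $c'$ covers $A_0:=S(\tau)+i$. Suppose $c'$ covers $A_{\ell-1}$. Every other subset of $A_\ell$ contains $j_\ell$, so its value tends to infinity with $c'_{j_\ell}$. By continuity, the smallest admissible price exists. By induction, $c'$ covers $A_k=S(r)+i$.

Call $j_\ell$ \emph{raised} if $c'_{j_\ell}>c_{j_\ell}$. In that case, by minimality and continuity, there is a set $Z_\ell\subseteq A_\ell$ that contains $j_\ell$, is tight for $c'$, and would have value below its weight at any lower price of $j_\ell$. This set contains $i$, because the subsets of $S(r)$ already had enough value at the old prices.

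Now fix $t\in[r,\tau)$, and note that $S(\tau)\subseteq S(t)$. If $S(t)$ contains no raised job, then $c'_{S(t)+i}=c_{S(t)}\vee v$, and the claim follows from Lemma~\ref{lem:dr} and \eqref{eq:quote}.

Otherwise, let $Z$ be the union of the sets $Z_\ell$ over all raised jobs $j_\ell\in S(t)$. For each such $\ell$, the jobs $j_1,\dots,j_\ell$ have due dates at least $D_{j_\ell}>t$. Hence $Z\subseteq S(t)+i$. The set $Z$ is tight for $c'$, being a union of tight sets. It also contains every job of $S(t)+i$ whose price changed, so
\[
 c'_{S(t)+i}=c_{S(t)}\vee c'_Z .
\]
Since $c_i=0$, we have $c_Z\le c_{S(t)}$, and (I2) gives $h(c_Z)\ge w(Z)-w_i$. By Lemma~\ref{lem:dr},
\[
 h\big(c'_{S(t)+i}\big)-h\big(c_{S(t)}\big)\le h(c'_Z)-h(c_Z)\le w(Z)-\big(w(Z)-w_i\big)=w_i . \qedhere
\]
\end{proof}

The next lemma is the key to Step~3. Adding jobs to a time slot increases the revenue by at least their marginal value, even if the existing jobs cannot be given higher rates. It does not assume that the existing rates maximize revenue.

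\begin{lemma}[Exchange]\label{lem:exchange}
Let $S$ and $V$ be disjoint sets of jobs, let $q\in\R_+^J$, and let $x\in s\cP$ be supported on $S$. There is a vector $y\in s\cP$, supported on $S\cup V$, such that $y_j\le x_j$ for all $j\in S$ and
\[
 q\cdot y\ \ge\ q\cdot x+s\big(h(q_{S\cup V})-h(q_S)\big).
\]
\end{lemma}
\begin{proof}
Let $K$ be the compact convex set of vectors in $s\cP$ supported on $S\cup V$. Let $\lambda$ range over the nonnegative vectors supported on $S$. By the minimax theorem,
\[
 \max\{q\cdot y: y\in K,\ y_S\le x\}=\inf_{\lambda}\Big\{\lambda\cdot x+\max_{y\in K}\,(q-\lambda)\cdot y\Big\}.
\]
Fix $\lambda$, and put $u=(q_S-\lambda)^+$. Since $K$ is downward-closed, the inner maximum equals $s\,h(u\vee q_V)$. Since $u\le q_S$, Lemma~\ref{lem:dr} gives
\[
 h(u\vee q_V)\ge h(u)+h(q_{S\cup V})-h(q_S).
\]
Finally, $s\,h(u)\ge u\cdot x\ge(q-\lambda)\cdot x$, because $x\in s\cP$ is supported on $S$. So for every $\lambda$, the expression in the infimum is at least $q\cdot x+s(h(q_{S\cup V})-h(q_S))$.
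\end{proof}

\begin{lemma}\label{lem:repair}
Step~3 terminates and restores (I1). We have $S'(t)=S(t)+i$ for $t\in[r,\tau)$, and $S'(t)=S(t)\cup V(t)$ for $t\ge\tau$. Moreover,
\[
 \int_\tau^\infty\Big(h\big(c'_{S'(t)}\big)-h\big(c_{S(t)}\big)\Big)\dd t\le\frac{p_i\,\theta_i(\tau)}{s}.
\]
\end{lemma}
\begin{proof}
Before its old due date, a job never runs faster in $z'$ than in $z$. From then on, it runs only while it is overdue. Hence no job $j$ receives more than $p_j$ units. The jobs of the old plan with $D_j\le\tau$ are complete by time $\tau$ and never become overdue, so $V(t)\subseteq S(\tau)+i$.

Each job enters and leaves $V(t)$ at most once, so the data of \eqref{eq:lp} change finitely often. After the last old due date, $S(t)$ is empty. As long as $V(t)$ is nonempty, the value of \eqref{eq:lp} is then $s\,h(c'_{V(t)})\ge s\,w(V(t))>0$, by Lemma~\ref{lem:raise}. Thus some overdue job is always making progress, and all jobs finish. This proves (I1). The formulas for $S'(t)$ follow from the definition of $D'$ and the fact that $D'_i>\tau$.

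For $t\ge\tau$, apply Lemma~\ref{lem:exchange} with $q=c'$, $x=z(t)$, $S=S(t)$ and $V=V(t)$. The prices in $S(t)\subseteq S(\tau)$ did not change, so
\[
 c'\cdot z'(t)-c'\cdot z(t)\ \ge\ s\Big(h\big(c'_{S'(t)}\big)-h\big(c_{S(t)}\big)\Big).
\]
Now integrate over $t\ge\tau$. Every job other than $i$ receives the same amount of work after $\tau$ in both plans. Job $i$ receives $p_i$ units in $z'$ and none in $z$. The left side therefore integrates to $c'_ip_i=p_i\theta_i(\tau)$.
\end{proof}

Since $S'(r)=S(r)+i$, Lemma~\ref{lem:raise} restores (I2). Prices and due dates never decrease, so an arrival can only increase each vector $b(t)$. From now on, $b$ and $\Psi$ denote their values after the last arrival, and $\alg$ is the cost of the algorithm.

\begin{corollary}\label{cor:upper}
$\alg\le\Psi\le\sum_{i\in J}\alpha_i$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:raise} and~\ref{lem:repair}, the arrival of $i$ increases $\Psi$ by at most $w_i(\tau-r_i)+p_i\theta_i(\tau)/s=\alpha_i$. This gives the second inequality.

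For the first, fix $t$ and consider the state after all arrivals at times up to $t$. In this state $b(t)=c_{S(t)}$, and later arrivals do not change $b(t)$. By (I1), $S(t)$ contains all jobs that have arrived and are unfinished at time $t$. By (I2), $h(b(t))\ge w(S(t))$. Integrating over $t$ gives $\Psi\ge\alg$.
\end{proof}

Now fix any schedule $z^*$ with speed $1$. Let $C^*_j$ be its completion times, let $\opt$ be its cost, and let $O(t)=\{j:r_j\le t<C_j^*\}$. We may assume that $z^*(t)$ is supported on $O(t)$.

\begin{lemma}\label{lem:dual}
$\sum_{i\in J}\alpha_i\le\opt+(\Psi+\opt)/s$.
\end{lemma}
\begin{proof}
By \eqref{eq:alpha}, we have $\alpha_i\le w_i(C_i^*-r_i)+p_i\theta_i(t)/s$ for all $t\in[r_i,C_i^*)$. Average this inequality with the probability density $z_i^*(t)/p_i$, and sum over $i$:
\begin{equation}\label{eq:avg}
 \sum_i\alpha_i\le\opt+\frac1s\int_0^\infty\sum_{i\in O(t)}\theta_i(t)z_i^*(t)\dd t .
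\end{equation}

Fix $t$. For $i\in O(t)$, let $b^{(i)}(t)$ be the value of $b(t)$ just before $i$ was handled. Then $b^{(i)}(t)\le b(t)$. By Lemma~\ref{lem:dr} and \eqref{eq:quote}, every vector $u\ge b(t)$ satisfies
\begin{equation}\label{eq:add}
 h\big(u\vee\theta_i(t)\one_i\big)-h(u)\le h\big(b^{(i)}(t)\vee\theta_i(t)\one_i\big)-h\big(b^{(i)}(t)\big)=w_i .
\end{equation}
Start with $u=b(t)$ and apply \eqref{eq:add} to the jobs of $O(t)$ one at a time. Since $z^*(t)\in\cP$, we obtain
\[
 \sum_{i\in O(t)}\theta_i(t)z_i^*(t)\le h\Big(b(t)\vee\sum_{i\in O(t)}\theta_i(t)\one_i\Big)\le h(b(t))+w(O(t)).
\]
The right side integrates to $\Psi+\opt$. Substituting into \eqref{eq:avg} proves the lemma.
\end{proof}

Corollary~\ref{cor:upper} and Lemma~\ref{lem:dual} give $\Psi\le\opt+(\Psi+\opt)/s$. Since $\Psi$ is finite,
\[
 \alg\le\Psi\le\frac{s+1}{s-1}\,\opt ,
\]
which proves Theorem~\ref{thm:main}. \qed

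\subsection{Proof of Theorem~\ref{thm:modes}}

Let $h$ now be the support function of $\hat\cP$, and put the prices on modes. When job $i$ arrives, compute a quote $\theta_e(t)$ for every $e\in M_i$ by \eqref{eq:quote}, with $\one_e$ in place of $\one_i$. Choose a mode and a time attaining
\[
 \alpha_i:=\min_{e\in M_i,\ t\ge r_i}\big\{w_i(t-r_i)+p_i\theta_e(t)/s\big\}.
\]
Identify $i$ with the chosen mode from then on, and run Steps~2 and~3 in $\hat\cP$. Each job uses only its chosen mode, so the schedule is feasible. Lemmas~\ref{lem:raise}--\ref{lem:repair} and Corollary~\ref{cor:upper} apply unchanged. It remains to prove Lemma~\ref{lem:dual}.

Let $y^*(t)\in\mathcal Y$ be a schedule with speed $1$. Averaging over both $e$ and $t$ with density $y_e^*(t)/p_i$ gives
\[
 \sum_i\alpha_i\le\opt+\frac1s\int_0^\infty\sum_{i\in O(t)}\sum_{e\in M_i}\theta_e(t)y^*_e(t)\dd t .
\]
Fix $t$. Inequality \eqref{eq:add} holds for each mode of each job in $O(t)$. A pure vector $y$ uses at most one mode per job. Applying \eqref{eq:add} to the modes that it uses shows that
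\[
 \sum_{i\in O(t)}\sum_{e\in M_i}\theta_e(t)y_e\le h(b(t))+w(O(t)).
\]
The left side is linear in $y$, so the inequality holds on all of $\mathcal Y$, and in particular for $y^*(t)$. This proves Lemma~\ref{lem:dual}, and the theorem follows as before. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The construction uses the standard device of a long stream of tiny jobs, which keeps the algorithm from clearing its backlog (see, e.g., \cite{CKZ01,GK07}).

There are two machines. A job of type $m\in\{1,2\}$ can run only on machine $m$, and a \emph{flexible} job can run on either. The sets of jobs that can be matched to distinct machines form a transversal matroid of rank two. Let $s=1+\eps$ and $L=\lceil1/\eps\rceil$, and let $N$ be a large integer. All weights are $1$, and the jobs arrive as follows.
\begin{itemize}
\item At time $0$, there are $N$ jobs of type $1$ and $N$ jobs of type $2$, each of size $1/N$.
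\item At each multiple of $1/N^2$ in $[0,1)$, a flexible job of size $1/N^2$ arrives.
\item A machine $m\in\{1,2\}$ is chosen uniformly at random. At each multiple of $1/N^2$ in $[1,1+L)$, a job of type $m$ and size $1/N^2$ arrives.
\end{itemize}

An offline schedule can run the initial jobs of type $m$ during $[0,1)$, while the other machine runs the flexible jobs as they arrive. From time $1$ on, machine $m$ runs the new jobs as they arrive, and the other machine runs its own $N$ jobs. The initial jobs cost $2N+1$ in total, and the two streams cost $1$ and $L$. So the optimum is at most $2N+L+2$.

Consider a deterministic online algorithm. Among the jobs that arrived before time $1$, let $x_1$, $x_2$ and $f$ be the work remaining at time $1$ of type $1$, of type $2$, and of the flexible type. These numbers do not depend on $m$. Three units of work arrived before time $1$, so
\[
 x_1+x_2+f\ge3-2s=1-2\eps .
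\]

At time $1+u$, at least $f-2su$ units of flexible work remain, spread over at least $N^2(f-2su)$ jobs. The flexible jobs therefore cost at least $N^2f^2/(4s)$.

For $0\le u\le L$, the remaining work of type $m$ at time $1+u$ is at least $x_m+u-su=x_m-\eps u$. Each job of this type has size at most $1/N$, and $x_m/\eps\le L$. These jobs therefore cost at least $Nx_m^2/(2\eps)$.

Averaging over $m$ and applying the Cauchy--Schwarz inequality, the expected cost is at least
\[
 \frac{N^2f^2}{4s}+\frac{N(x_1+x_2)^2}{8\eps}\ \ge\ \frac{(f+x_1+x_2)^2}{4s/N^2+8\eps/N}\ \ge\ \frac{N(1-2\eps)^2}{8\eps+4s/N}.
\]
Since this holds for every deterministic algorithm, every randomized algorithm has at least this expected cost for one of the two values of $m$. Dividing by $2N+L+2$ and letting $N\to\infty$ proves the theorem. \qed

\section{Applications of the Theorems}\label{sec:apps}

Each problem below has a $(1+\eps)$-speed $(1+2/\eps)$-competitive algorithm for total weighted flow time. In each case, we only need to check that a support function is submodular.

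\subsection{Matroid and Polymatroid Scheduling}

Here $\cP=\{z\ge0:\sum_{j\in T}z_j\le g(T)\ \forall T\subseteq J\}$ for a nondecreasing submodular set function $g$ with $g(\emptyset)=0$. For a matroid, $g$ is the rank function. The greedy algorithm for polymatroids gives
\[
 h(c)=\int_0^\infty g(\{j:c_j>a\})\dd a .
\]
The level sets of $u\vee v$ and $u\wedge v$ are the unions and intersections of the level sets of $u$ and $v$. Hence $h$ is submodular, and Theorem~\ref{thm:main} applies. By Theorem~\ref{thm:lower}, the ratio is optimal up to a constant factor for $\eps\le1/4$.

\subsection{Generalized Flow Scheduling}

The jobs are sources in a network whose arcs have capacities and gain factors, and the rate of a job is its net outflow. Chen, Im and Petety show that the resulting polytope satisfies the substitutes condition \cite[Section~5.2]{CIP25}. So Theorem~\ref{thm:main} applies.

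\subsection{Speed-up Curves on Partitioned Resources}

There are divisible resources $k$ with supplies $m_k>0$. Each job $j$ partitions the resources that it can use into groups. If it receives amounts $y_{jk}$, it runs at rate $\sum_Gg_{jG}(\sum_{k\in G}a_{jk}y_{jk})$, where the outer sum is over its groups. Here $a_{jk}>0$, and each $g_{jG}$ is continuous, concave and nondecreasing, with $g_{jG}(0)=0$.

We verify submodularity directly. Lagrangian duality for the supply constraints gives
\begin{equation}\label{eq:lag}
 h(c)=\inf_{\beta\ge0}\Big\{m\cdot\beta+\sum_{j,G}\varphi_{jG}\big(c_j,\mu_{jG}(\beta)\big)\Big\},
\end{equation}
where $\mu_{jG}(\beta)=\min_{k\in G}\beta_k/a_{jk}$ and $\varphi_{jG}(\gamma,\mu)=\sup_{\xi\ge0}\{\gamma g_{jG}(\xi)-\mu\xi\}$.

Fix $j$ and $G$, and drop the subscripts. Let $\gamma\le\gamma'$ and $\mu\le\mu'$. For any $\xi,\xi'\ge0$, monotonicity of $g$ gives
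\[
 \big[\gamma g(\xi)-\mu\xi\big]+\big[\gamma'g(\xi')-\mu'\xi'\big]\le\big[\gamma'g(\xi\vee\xi')-\mu(\xi\vee\xi')\big]+\big[\gamma g(\xi\wedge\xi')-\mu'(\xi\wedge\xi')\big].
\]
Taking suprema shows that $\varphi$ is submodular. It is also nonincreasing in its second argument. Moreover, $\mu(\beta\wedge\beta')=\mu(\beta)\wedge\mu(\beta')$ and $\mu(\beta\vee\beta')\ge\mu(\beta)\vee\mu(\beta')$. So the expression minimized in \eqref{eq:lag} is jointly submodular in $(c,\beta)$.

Given near-optimal $\beta$ and $\beta'$ for $c$ and $c'$, we can use $\beta\vee\beta'$ for $c\vee c'$ and $\beta\wedge\beta'$ for $c\wedge c'$. This shows that $h$ is submodular, and Theorem~\ref{thm:main} applies.

\subsection{Unrelated Machines and Clusters}

Suppose there are several clusters, each with its own rate set whose support function is submodular. For example, each cluster may be any of the environments above. A job can run in one cluster at a time and can migrate between clusters.

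Give each job one mode for every cluster that it can use, and let $\hat\cP$ be the product of the rate sets. Its support function is a sum of submodular functions, so Theorem~\ref{thm:modes} applies. If cluster $k$ is a single machine that runs job $j$ at rate $\lambda_{kj}$, its support function is $\max_j\lambda_{kj}c_{kj}$, which is submodular. This recovers the $O(1/\eps)$ bound of \cite{AGK12} for unrelated machines, against an optimum that may migrate jobs.

\section{Other Related Work}

The first scalable algorithm for unrelated machines is due to Chadha, Garg, Kumar and Muralidhara \cite{CGKM09}. Its ratio is $O(1/\eps^2)$, and its analysis also goes through fractional flow time. Thus the step from \cite{CGKM09} to \cite{AGK12} for unrelated machines parallels the step from \cite{CIP25} to Theorem~\ref{thm:main} for substitutes. Ascending prices for substitute goods go back to Kelso and Crawford \cite{KC82}, where they are used to find a market equilibrium. Our plan, by contrast, need not be an equilibrium at its own prices. Polyhedra with submodular support functions were studied by Kashiwabara and Takabatake \cite{KT03}.

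\appendix

\section{Making the Algorithm Run in Polynomial Time}\label{sec:time}

Suppose that all data are rational, and that $\cP$ is a polytope of known facet complexity given by a separation oracle. Then linear optimization over $\cP$ and submodular function minimization take polynomial time \cite{GLS88}. Let $n=|J|$. For any rational $\eta>0$, we obtain a polynomial-time algorithm with the same speed and with ratio $(1+\eta)\frac{s+1}{s-1}$.

\paragraph{Rounding the prices.}
Suppose $i$ is the $k$th job to arrive. We compute its quotes, and each price that must be raised, by binary search on a dyadic grid. We round up, with an error of at most $\eta w_i/(k\rho_j)$ in coordinate $j$. Each test in Step~2 is one minimization of the submodular function $T\mapsto h(c'_T)-w(T)$.

The function $h$ is $\rho_j$-Lipschitz in coordinate $j$. Hence each quote adds between $w_i$ and $(1+\eta)w_i$ to the value. Also, each set $Z_\ell$ in Lemma~\ref{lem:raise} has value at most $w(Z_\ell)+\eta w_i/k$. By submodularity and covering, their union $Z$ has value at most $w(Z)+\eta w_i$. So Lemma~\ref{lem:raise} and inequality \eqref{eq:add} hold with the upper bound $(1+\eta)w_i$. If we also use $(1+\eta)w_i$ in \eqref{eq:alpha}, the rest of the proof holds with $(1+\eta)\opt$ in place of $\opt$.

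The value $h(c_{S(r)})$ grows by at most $(1+\eta)w_i$ when $i$ arrives, and it does not grow between arrivals. Thus every price or quote in coordinate $j$ is at most $(1+\eta)w(J)/\rho_j$, and the binary searches take polynomially many steps.

\paragraph{Size of the plan.}
Every breakpoint of the plan is an arrival time or a present or former due date. There are $O(n^2)$ of these, so Step~3 solves $O(n^3)$ linear programs in total.

Take vertex solutions in \eqref{eq:lp}. The old rates appear only as right-hand sides. By Cramer's rule, each arrival therefore adds only polynomially many bits to the common denominator of a rate vector. Each new due date solves one linear equation whose coefficients are formed from rates and earlier breakpoints. It therefore adds only polynomially many bits to a common denominator of all breakpoints. Hence all numbers have polynomial size.

\end{document}
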